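\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\I{{\mathcal I}}
\def\eps{\varepsilon}
\def\Re{{\rm Re}\,}

\begin{document}

\title[Lower classes and small ball constants]
{Lower classes and small ball constants for anisotropic Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by an integral test, the lower classes of the local oscillation of a strongly locally nondeterministic anisotropic Gaussian random field. The test applies to every nondecreasing boundary and determines the constant in the Chung-type law of the iterated logarithm. It needs no self-similarity, stationary increments or harmonizable representation, but only an iterated-logarithmic decay of correlations between scales, at a rate that cannot be lowered in general. We also prove that the small ball constant exists for operator-scaling fields with stationary increments, and for their perturbations. This covers L\'evy's fractional Brownian motion and the stochastic heat equation with fractional-colored noise.
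\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe exactly how small the oscillation of a Gaussian random field can be near a fixed point. Let $v$ be a centered Gaussian field on a compact rectangle $T\subset\R^k$, whose increments are governed by the metric $\Delta(x,y)=\sum_j|x_j-y_j|^{\alpha_j}$, and let $Q=\sum_j\alpha_j^{-1}$. For $x_0\in T$, put
\[
M(r)=\sup_{x\in T:\,\Delta(x,x_0)\le r}|v(x)-v(x_0)|,\qquad p(r,u)=\P\{M(r)\le u\}.
\]
Assuming a harmonizable-type representation and strong local nondeterminism (strong LND), Lee and Xiao \cite[Theorem 4.4]{LX} proved the Chung-type law of the iterated logarithm (LIL)
\begin{equation}\label{LIL}
\liminf_{r\to0+}\frac{M(r)}{r(\log\log(1/r))^{-1/Q}}=\kappa^{1/Q}\quad\text{a.s.}
\end{equation}
for some $\kappa\in(0,\infty)$. They bounded $\kappa$ from both sides, and identified it with the small ball constant
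\begin{equation}\label{SBC}
-\lim_{r\to0,\ u/r\to0}(u/r)^Q\log p(r,u)
\end{equation}
on the condition that this limit exists.

Our main results are the following. Theorem \ref{Thm:test} decides, for every nondecreasing function $\varphi$, whether $M(r)\le\varphi(r)$ for arbitrarily small $r$. For $\varphi(r)=r\eps(r)$, with $\eps$ continuous and nondecreasing to the right of $\eps(0+)=0$, this event has probability zero or one according as
\begin{equation}\label{classical}
\int_{0+}\eps(r)^{-Q}\,p\big(r,r\eps(r)\big)\,\frac{dr}{r}
\end{equation}
converges or diverges. Theorem \ref{Thm:LIL} deduces a formula for $\kappa$ that is valid whether or not \eqref{SBC} exists. Both theorems hold under the hypotheses of \cite[Theorem 4.4]{LX}, and in fact with the harmonizable-type representation replaced by a much weaker bound on covariances. Theorem \ref{Thm:const} shows that \eqref{SBC} does exist for fields that are asymptotically operator-scaling, and Theorem \ref{Thm:SPDE} applies this to linear SPDEs. The limit \eqref{SBC} can fail to exist under the hypotheses of \cite{LX} (Example \ref{Ex}), and the test can fail if our covariance bound is relaxed by any factor tending to infinity (Proposition \ref{Prop:sharp}).

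Integral tests of this kind begin with Chung \cite{C48}. Talagrand \cite{T96} found the test for one-parameter fractional Brownian motion, for which \eqref{classical} reduces to his integral. His method has been adapted to other self-similar processes of one variable; see \cite{WX,LWW,TWY}. For strongly LND processes and fields, laws of the form \eqref{LIL} are proved in \cite{MR,LuX,LX}, and recently for further SPDEs in \cite{CLX,HL}. For the upper envelope, which we do not study, Lee and Zhang \cite{LZ} have developed a framework based on correlation bounds.

The small ball constant of one-parameter fractional Brownian motion was shown to exist by Li and Linde \cite{LL} and Shao \cite{S03}. Khoshnevisan, Kim and Mueller \cite{KKM} obtained the constant for the stochastic heat equation as a process in time, at a fixed spatial point. To our knowledge, neither the integral test nor the existence of the constant was known for these fields with $k\ge2$, even in the case of L\'evy's fractional Brownian motion.

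We take from \cite{T96} the form of the test and the use of log-concavity. Two estimates replace the one-parameter and scaling arguments of that paper. The first, Lemma \ref{Lem:SB}(iii), uses strong LND to bound the cost of lowering the level $u$ by an arbitrarily small amount. The second, Lemma \ref{Lem:dec}, decouples distant scales with a multiplicative error. It rests on the classical Gaussian interpolation formula, and is related to the sprinkled decoupling inequality of Muirhead \cite{M23}, whose error is additive. In Section 6 we follow the idea of obtaining subadditivity from a Gaussian correlation inequality \cite{S03,FFM}, and Li's method \cite{L99} for discarding a smoother summand. We do not compute the small ball constant numerically, and we prove that our covariance rate is optimal only for $k=1$, $\alpha_1=1/2$.

The paper is arranged as follows. Section 2 states the assumptions and compares them with those of \cite{LX}. Section 3 contains a zero--one law and Section 4 the small ball estimates. The integral test and the LIL are proved in Section 5. Section 6 treats the small ball constant, Section 7 the SPDEs, and Section 8 the counterexamples.

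\section{Assumptions}

Let $T\subset\R^k$ be a compact rectangle with nonempty interior, let $\alpha_1,\dots,\alpha_k\in(0,1)$, and let $v=\{v(x),x\in T\}$ be a continuous centered Gaussian field. Fix $x_0\in T$ and write
\[
w=v-v(x_0),\qquad B(r)=\{x\in T:\Delta(x,x_0)\le r\},\qquad \|f\|_r=\sup_{B(r)}|f|,
\]
so that $M(r)=\|w\|_r$. The canonical metric of a field $X$ is $d_X(x,y)=\|X(x)-X(y)\|_{L^2}$. The letters $c,C$ stand for positive finite constants that may change from line to line.

Let $r^Ey=(r^{1/\alpha_j}y_j)_{j\le k}$. There is $r_0\in(0,1]$ such that $B(r)=x_0+r^ED_0$ for $r\le r_0$. Here $D_0$ is the ball $\{y:\Delta(y,0)\le1\}$, intersected with one half-space for each face of $T$ that contains $x_0$. For $\eps\le r\le r_0$, the set $B(r)$ can be covered by $C(r/\eps)^Q$ $\Delta$-balls of radius $\eps$, and it contains at least $c(r/\eps)^Q$ points at mutual distances greater than $\eps$.

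\begin{assumption}\label{a1}
There is $c_1<\infty$ such that $d_v(x,y)\le c_1\Delta(x,y)$ for all $x,y\in T$.
\end{assumption}

\begin{assumption}\label{a2}
There is $c_2>0$ such that, for all $n\ge1$ and $x,x^1,\dots,x^n\in T$, with $x^0=0$,
\[
\mathrm{Var}\big(v(x)\,|\,v(x^1),\dots,v(x^n)\big)\ge c_2\min_{0\le i\le n}\Delta^2(x,x^i).
\]
\end{assumption}

For $s\ge16$, let $\ell(s)=(\log\log s)^{-1-1/Q}$.

\begin{assumption}\label{a3}
After decreasing $r_0$ if necessary, we can write $w=w_1+w_2$ on $B(r_0)$, where $w_1,w_2$ are continuous, centered and jointly Gaussian, and
\begin{enumerate}
\item[(a)] $|\E[w_1(x)w_1(y)]|\le c_3\,rR\,\ell(R/r)^2$ for all $0<16r\le R\le r_0$, $x\in B(r)$, $y\in B(R)$;
\item[(b)] $\|w_2\|_r=o(r\ell(1/r))$ a.s.\ as $r\to0$.
\end{enumerate}
\end{assumption}

Assumption \ref{a2} is the strong LND property, exactly as in \cite{LX}. In Assumption \ref{a3} one can often take $w_2=0$. It then asks for a gain of a power of $\log\log(R/r)$ over the Cauchy--Schwarz inequality.

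The other hypothesis of \cite[Theorem 4.4]{LX} is Assumption 2.1 of that paper, which originates in \cite{DMX}. It includes the following condition, where $\gamma_j=\alpha_j^{-1}-1$.

\smallskip
\noindent{\bf (H)} There is a centered Gaussian field $\{v(A,x),A\in\mathscr B(\R_+),x\in T\}$ such that $A\mapsto v(A,x)$ is an independently scattered noise with $v(\R_+,x)=v(x)$, and disjoint sets $A$ give independent fields $v(A,\cdot)$. Moreover, there are $c_0,a_0\ge0$ such that, for $a_0\le a<b\le\infty$, $A=[0,a)\cup[b,\infty)$ and $x,y\in T$,
\[
\|v(A,x)-v(A,y)\|_{L^2}\le c_0\Big(\sum_{j=1}^ka^{\gamma_j}|x_j-y_j|+b^{-1}\Big).
\]

\begin{lemma}\label{Lem:H}
Condition {\rm(H)} implies Assumptions \ref{a1} and \ref{a3}.
\end{lemma}

\begin{proof}
Assumption \ref{a1} is \cite[Lemma 2.4]{LX} when $\Delta(x,y)$ is small, and it extends to $T$ by compactness.

Let $\gamma=\min\{1,\gamma_1,\dots,\gamma_k\}$, $L_b(x)=v([0,b),x)-v([0,b),x_0)$ and $H_b=w-L_b$. The canonical metrics of $L_b$ and $H_b$ are at most $d_v$, so we may take these fields continuous. If $b>a_0$ and $s=\Delta(x,x_0)\le1$, then (H) gives
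\begin{equation}\label{LH}
\|L_b(x)\|_{L^2}\le Cs(bs)^\gamma\ \text{ when }bs\le1,\qquad \|H_b(x)\|_{L^2}\le C(s^{1+\gamma}+b^{-1}).
\end{equation}
Take $r_0$ small, and let $(\chi_n)$ be a continuous partition of unity on $B(r_0)\setminus\{x_0\}$ with $\chi_n$ supported in $\{2^{-n-1}\le\Delta(\cdot,x_0)\le2^{-n+1}\}$. Put
\[
w_1=\sum_n\chi_nL_{4^n},\qquad w_2=\sum_n\chi_nH_{4^n},
\]
both being zero at $x_0$. By \eqref{LH} and Dudley's entropy bound, $\E\|H_{4^n}\|_{2^{-n+1}}\le C\sqrt n\,2^{-n(1+\gamma)}$. The Borel--Cantelli lemma yields $\|w_2\|_r=O(r^{1+\gamma/2})$ a.s. This proves (b), and the continuity of $w_1,w_2$ at $x_0$.

For (a), let $s=\Delta(x,x_0)\le t=\Delta(y,x_0)$ and suppose $\chi_n(x)\chi_m(y)\ne0$. Split the frequencies at $b=(st)^{-1/2}$. The frequencies below $b$ contribute to $\E[L_{4^n}(x)L_{4^m}(y)]$ at most
\[
\|L_b(x)\|_{L^2}\|w(y)\|_{L^2}\le Cst(s/t)^{\gamma/2}
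\]
in absolute value. The others contribute nothing unless $b<4^m\le4t^{-2}$. In that case $t^2<16s/t$, and their contribution is at most
\[
\|w(x)\|_{L^2}\|H_b(y)\|_{L^2}\le Cst\big(t^\gamma+(s/t)^{1/2}\big)\le Cst(s/t)^{\gamma/2}.
\]
Thus $|\E[w_1(x)w_1(y)]|\le Cs^{1+\gamma/2}t^{1-\gamma/2}$. This gives (a), even with $(r/R)^{\gamma/2}$ in place of $\ell(R/r)^2$.
\end{proof}

\section{A zero--one law}

We need a zero--one law that detects changes in $M(r)$ of the order of $r\ell(1/r)$.

\begin{lemma}\label{Lem:01}
Suppose Assumption \ref{a3} holds. Let $G\subset\R_+$ be unbounded, and let $r_t,u_t,\eta_t$ $(t\in G)$ be positive numbers such that $r_t\to0$ and $\eta_t\ge c\,r_t\ell(1/r_t)$ as $t\to\infty$. Then
\[
\liminf_{t\to\infty,\ t\in G}\frac{M(r_t)-u_t}{\eta_t}
\]
is almost surely equal to a constant in $[-\infty,\infty]$.
\end{lemma}

\begin{proof}
The expression is a Borel function of $w$, because an infimum of continuous functionals is upper semicontinuous. It does not change if we add to $w$ a function $f$ with $\|f\|_r=o(r\ell(1/r))$. By (b), we may therefore replace $w$ by $w_1$.

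Apply the Gram--Schmidt procedure to the values of $w_1$ on a countable dense subset of $B(r_0)$. This gives independent standard normal variables $\zeta_1,\zeta_2,\dots$, each a finite linear combination of values of $w_1$. By (a), the functions $f_i(x)=\E[\zeta_iw_1(x)]$ satisfy
\[
\|f_i\|_r=O\big(r\ell(r_0/r)^2\big)=o(r\ell(1/r)).
\]
Hence, for any $n$, we may replace $w_1$ by $w_1-\sum_{i\le n}\zeta_if_i$. Up to null sets, this field is measurable with respect to $\sigma(\zeta_i,i>n)$. Kolmogorov's zero--one law finishes the proof.
\end{proof}

\section{Small ball estimates}

We use four known facts about a continuous centered Gaussian process $X$ on a compact metric space $S$. Write $\|X\|=\sup_S|X|$.
\begin{enumerate}
\item[(G1)] (Gaussian correlation inequality \cite{R14}.) For closed symmetric convex sets $K,K'\subset C(S)$, we have $\P\{X\in K\cap K'\}\ge\P\{X\in K\}\P\{X\in K'\}$. We also apply this to finitely many jointly Gaussian processes, regarded as one process.
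\item[(G2)] (Anderson \cite{A55}.) $\P\{\|X+f\|\le u\}\le\P\{\|X\|\le u\}$ for every $f\in C(S)$.
\item[(G3)] (Borell \cite{B74}.) The function $u\mapsto\log\P\{\|X\|\le u\}$ is concave.
\item[(G4)] (Talagrand \cite[Lemma 2.2]{T95}; see \cite[p.~257]{L96}.) Suppose that, for each $\eps\le A$, the set $S$ can be covered by at most $(A/\eps)^q$ $d_X$-balls of radius $\eps$. Then, for all $u>0$,
\[
\P\Big\{\sup_{x,y\in S}|X(x)-X(y)|\le u\Big\}\ge\exp\big(-K_q(1+(A/u)^q)\big),
\]
where $K_q$ depends only on $q$.
\end{enumerate}

Part (i) of the next lemma is essentially \cite[Proposition 4.2]{LX}. Parts (ii) and (iii) show that $p(r,u)$ changes by a constant factor when $u$ changes by $u/N$, where $N=(r/u)^Q$.

\begin{lemma}\label{Lem:SB}
Under Assumptions \ref{a1} and \ref{a2}, there are constants $N_0\ge2$, $C_1\ge C_2>0$ and $K>0$ such that the following hold whenever $r\le r_0$ and $N:=(r/u)^Q\ge N_0$.
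\begin{enumerate}
\item[(i)] $e^{-C_1N}\le p(r,u)\le e^{-C_2N}$. The lower bound holds for all $N\ge1$.
\item[(ii)] $p(r,b)\le p(r,a)\exp(KN(b-a)/u)$ for all $u/2\le a\le b$.
\item[(iii)] For all $r\le R\le r_0$ and $U\ge u$,
\[
\P\{M(r)\le u,\ M(R)\le U\}\le p(R,U)\exp\big(-C_2N\min\{1,U/u-1\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (i) is (G4) with $A=Cr$. The upper bound follows from (iii) on letting $U\to\infty$. By (G3), the slope of $\log p(r,\cdot)$ on $[u/2,\infty)$ is at most
\[
\frac{\log p(r,u/2)-\log p(r,u/4)}{u/4}\le\frac{4^{Q+1}C_1N}{u},
\]
which proves (ii).

We turn to (iii). Choose points of $B(r/2)$ at mutual distances greater than $2u$, and discard those within distance $u$ of $0$ or of $x_0$. At most two are discarded. If $N_0$ is large, we can be left in this way with $n\ge cN$ points $x_1,\dots,x_n$. The sets $V_i=\{x\in T:\Delta(x,x_i)\le u\}$ are then disjoint subsets of $B(r)$ containing neither $0$ nor $x_0$.

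Write
\[
v(x_i)-\E[v(x_i)\,|\,v(y),\ y\in T\setminus V_i]=\sigma_i\zeta_i,
\]
where $\zeta_i$ is standard normal. Assumption \ref{a2} gives $\sigma_i\ge\sqrt{c_2}\,u$. The function $f_i(x)=\E[\zeta_iw(x)]$ vanishes off $V_i$, equals $\sigma_i$ at $x_i$, and is $c_1$-Lipschitz for $\Delta$. Since $T$ is convex, $f_i$ has a zero at distance $u$ from $x_i$, so $|f_i|\le2c_1u$. The field $w^{(i)}=w-\zeta_if_i$ is independent of $\zeta_i$.

Define
\[
\Omega_0=\{M(R)\le U\},\qquad \Omega_i=\Omega_{i-1}\cap\Big\{\sup_{V_i}|w|\le u\Big\},\qquad \eta=\frac{\min\{1,U/u-1\}}{2c_1}.
\]
Given $w^{(i)}$, the values of $\zeta_i$ for which $\Omega_i$ occurs form a closed interval $J$, possibly empty. The constraint at $x_i$ shows that its length is at most $2/\sqrt{c_2}$.

Suppose $J$ meets $[-2,2]$, and let $b$ be its right endpoint, so that $|b|\le2+2/\sqrt{c_2}$. Moving $\zeta_i$ from $b$ to a point of $(b,b+\eta]$ leaves $w$ unchanged off $V_i$, and keeps $|w|\le u+2c_1u\eta\le U$ on $V_i$. For these values of $\zeta_i$, the event $\Omega_{i-1}$ occurs and $\Omega_i$ does not. They have probability at least $c\eta$. Consequently,
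\[
\P(\Omega_{i-1})-\P(\Omega_i)\ge c\eta\,\P\{J\cap[-2,2]\ne\emptyset\}\ge c\eta\,\P(\Omega_i\cap\{|\zeta_i|\le2\})\ge\tfrac12c\eta\,\P(\Omega_i),
\]
where the last step uses (G1). Hence $\P(\Omega_n)\le(1+c\eta/2)^{-n}p(R,U)$. The event in (iii) is contained in $\Omega_n$, and $\eta$ is bounded, so (iii) follows.
\end{proof}

The second lemma will be used for scales that are far apart.

\begin{lemma}\label{Lem:dec}
Let $X$ and $Y$ be continuous, centered, jointly Gaussian processes on compact metric spaces, with $|\E[X(x)Y(y)]|\le\Gamma$ for all $x,y$. For $a,b,\lambda,\mu>0$, set $F(X)=e^{-\lambda(\|X\|-a)_+}$ and $F'(Y)=e^{-\mu(\|Y\|-b)_+}$. Then
\[
\E[F(X)F'(Y)]\le e^{\lambda\mu\Gamma}\,\E[F(X)]\,\E[F'(Y)].
\]
\end{lemma}

\begin{proof}
By continuity, it suffices to treat finite index sets. The inequality $F(x+z)\le e^{\lambda\|z\|}F(x)$ is preserved by mollification. We may thus assume that $F$ is smooth with bounded derivatives and $\sum_i|\partial_iF|\le\lambda F$, and likewise for $F'$ and $\mu$.

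Let $\tilde Y$ be a copy of $Y$ independent of $(X,Y)$. Put $Y_\theta=\theta Y+\sqrt{1-\theta^2}\,\tilde Y$ and $\Phi(\theta)=\E[F(X)F'(Y_\theta)]$. Gaussian integration by parts gives, for $0<\theta<1$,
\[
\frac{d\Phi}{d\theta}=\sum_{i,j}\E[X_iY_j]\,\E[\partial_iF(X)\,\partial_jF'(Y_\theta)]\le\lambda\mu\Gamma\,\Phi(\theta).
\]
Therefore $\Phi(1)\le e^{\lambda\mu\Gamma}\Phi(0)$.
\end{proof}

\section{The integral test and the Chung-type law of the iterated logarithm}

It is convenient to parametrize a boundary by its height. Let $t\mapsto r_t>0$ be nonincreasing with $r_t\to0$ as $t\to\infty$, and set
\[
u_t=e^{-t},\qquad N_t=(r_t/u_t)^Q,\qquad p_t=p(r_t,u_t).
\]
The only regularity available is
\begin{equation}\label{mono}
N_t\le e^{Q(t-s)}N_s\quad\text{for }s\le t.
\end{equation}

\begin{proposition}\label{Prop:main}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and that $N_t\to\infty$. If $\int^\infty N_tp_t\,dt<\infty$, then a.s.\ $M(r_t)>u_t$ for all large $t$. Otherwise, a.s.\ $M(r_t)<u_t$ for an unbounded set of $t$.
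\end{proposition}

\begin{proof}
Throughout, $s$ and $t$ are large enough for Lemma \ref{Lem:SB} to apply.

\emph{Step 1: the convergent case.} Let $A_t^+=\{M(r_t)\le u_te^{1/N_t}\}$. By Lemma \ref{Lem:SB}(ii), $\P(A_t^+)\le e^{2K}p_t$. Hence $\int^\infty N_t{\bf 1}_{A_t^+}\,dt<\infty$ a.s.

Suppose $M(r_s)\le u_s$, and let $\delta=\inf\{h\in(0,1]:hN_{s+h}\ge1\}$. This set contains $1$, and $\delta>0$ by \eqref{mono}. For $s<t<s+\delta$ we have $t-s<1/N_t$, so
\[
M(r_t)\le M(r_s)\le u_te^{t-s}\le u_te^{1/N_t}.
\]
For the same $t$, and any $h$ in the set defining $\delta$, \eqref{mono} gives $N_t\ge e^{-Q}N_{s+h}\ge e^{-Q}/h$. Thus $N_t\ge e^{-Q}/\delta$, and
\[
\int_s^{s+1}N_t{\bf 1}_{A_t^+}\,dt\ge e^{-Q}.
\]
Almost surely, this is impossible for large $s$.

\emph{Step 2: the events for the divergent case.} Suppose now that the integral diverges. Let
\[
G=\{t\ge t_0:N_t\le(4/C_2)\log t\},
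\]
with $t_0$ large. For $t\ge t_0$ outside $G$, we have $N_tp_t\le Ce^{-C_2N_t/2}\le Ct^{-2}$. Hence $\int_GN_tp_t\,dt=\infty$. On $G$ we have $\log(1/r_t)\sim t$, and so
\begin{equation}\label{eta}
\eta_t:=u_t/N_t=r_tN_t^{-1-1/Q}\ge c\,r_t\ell(1/r_t).
\end{equation}
By Assumption \ref{a3}(b), we may take $t_0$ so large that $\P\{\|w_2\|_{r_t}\le\eta_t\}\ge1/2$ on $G$. For $t\in G$, define
\[
A_t=\{M(r_t)\le u_t-\eta_t\}\cap\{\|w_2\|_{r_t}\le\eta_t\}.
\]
By (G1) and Lemma \ref{Lem:SB}(ii),
\begin{equation}\label{first}
\tfrac12e^{-K}p_t\le\P(A_t)\le p_t.
\end{equation}

Put $L=4C_1/C_2$ and $\theta=C_2/(8L)$. For $s<t$ in $G$, let $\bar N=\max\{N_s,N_t\}$. We call the pair $(s,t)$ \emph{far} if $t-s\ge e^{\theta\bar N}$, and \emph{near} otherwise.

\emph{Step 3: far pairs.} By (G1) and Lemma \ref{Lem:SB}(ii), for $a\ge0$,
\[
\P\{\|w_1\|_{r_t}\le u_t+a\}\le2p(r_t,u_t+\eta_t+a)\le2e^Kp_t\,e^{Ka/\eta_t}.
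\]
Let $\lambda_t=2K/\eta_t$ and $F_t=\exp(-\lambda_t(\|w_1\|_{r_t}-u_t)_+)$. Then $F_t=1$ on $A_t$, and
\[
\E F_t=\int_0^\infty\lambda_te^{-\lambda_ta}\,\P\{\|w_1\|_{r_t}\le u_t+a\}\,da\le4e^Kp_t.
\]
If $(s,t)$ is far and $t_0$ is large, then
\[
\log(r_s/r_t)=t-s+Q^{-1}\log(N_s/N_t)\ge e^{\theta\bar N}-\log\bar N\ge e^{\theta\bar N/2}.
\]
Hence $\Gamma=c_3r_sr_t\ell(r_s/r_t)^2$ satisfies
\[
\lambda_s\lambda_t\Gamma\le4K^2c_3(N_sN_t)^{1+1/Q}(\theta\bar N/2)^{-2-2/Q}\le C.
\]
Assumption \ref{a3}(a) and Lemma \ref{Lem:dec} now give
\begin{equation}\label{far}
\P(A_s\cap A_t)\le\E[F_sF_t]\le Cp_sp_t.
\end{equation}

\emph{Step 4: near pairs.} Write $h=t-s$. Suppose first that $N_s\le LN_t$. Since $u_s/u_t-1\ge h$, Lemma \ref{Lem:SB}(iii) yields
\[
N_t\,\P(A_s\cap A_t)\le p_s\,N_te^{-C_2N_t\min\{1,h\}}.
\]
For $h\le1$, \eqref{mono} gives $N_te^{-C_2N_th}\le e^QN_se^{-C_2N_sh/L}$, whose integral over $h>0$ is $e^QL/C_2$. For $h>1$, we use $h<e^{\theta LN_t}$ to get $N_te^{-C_2N_t}\le Ce^{-C_2N_t/2}\le Ch^{-2}$. So, for fixed $s$, the integral of $N_sN_t\P(A_s\cap A_t)$ over these $t$ is at most $CN_sp_s$.

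Suppose next that $N_s>LN_t$. Then $e^{-C_2N_s/4}\le e^{-C_1N_t}\le p_t$. Also $e^{-C_2N_s/4}\le\min\{1,h^{-2}\}$, because $h<e^{\theta N_s}$. Therefore
\[
N_s\,\P(A_s\cap A_t)\le N_sp_s\le Ce^{-C_2N_s/2}\le Cp_t\min\{1,h^{-2}\}.
\]
So, for fixed $t$, the integral of $N_sN_t\P(A_s\cap A_t)$ over these $s$ is at most $CN_tp_t$.

\emph{Step 5: conclusion.} For $a<b$, let
\[
Z=\int_{G\cap[a,b]}N_t{\bf 1}_{A_t}\,dt,\qquad m=\int_{G\cap[a,b]}N_tp_t\,dt.
\]
By \eqref{first}, \eqref{far} and Step 4, we have $\E Z\ge cm$ and $\E Z^2\le C(m^2+m)$, with constants independent of $a$ and $b$. Given $a$, choose $b$ with $m\ge1$. Then $\P\{Z>0\}\ge(\E Z)^2/\E Z^2\ge c$. Letting $a\to\infty$, we see that
\[
\liminf_{t\to\infty,\ t\in G}\frac{M(r_t)-u_t}{\eta_t}\le-1
\]
with positive probability. By \eqref{eta} and Lemma \ref{Lem:01}, this holds almost surely.
\end{proof}

We can now prove the integral test. For a nondecreasing function $\varphi:(0,r_0]\to(0,\infty)$ with $\varphi(0+)=0$, let $\rho(u)=\inf\{r:\varphi(r)\ge u\}$ and
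\[
\I(\varphi)=\int_{0+}\Big(1+\frac{\rho(u)}u\Big)^Qp(\rho(u),u)\,\frac{du}u.
\]

\begin{theorem}\label{Thm:test}
Suppose that Assumptions \ref{a1}--\ref{a3} hold; in particular, it is enough that {\rm(H)} and Assumption \ref{a2} hold. Let $\varphi$ be any function as above.
\begin{enumerate}
\item[(i)] If $\I(\varphi)<\infty$, then a.s.\ $M(r)>\varphi(r)$ for all sufficiently small $r$.
\item[(ii)] If $\I(\varphi)=\infty$, then a.s.\ $M(r)<\varphi(r)$ along a sequence $r\to0$.
\end{enumerate}
If $\varphi(r)=r\eps(r)$, where $\eps$ is continuous and nondecreasing with $\eps(0+)=0$, then $\I(\varphi)$ is finite if and only if \eqref{classical} is finite.
\end{theorem}

\begin{proof}
Take $r_t=\rho(e^{-t})$. Then $\I(\varphi)$ is finite if and only if $\int^\infty(1+N_t)p_t\,dt$ is. If $M(r)\le\varphi(r)=u_t$, then $r_t\le r$ and hence $M(r_t)\le u_t$. Conversely, if $M(r_t)<u_t$, then the continuity of $M$ gives $M(r)<u_t\le\varphi(r)$ for $r$ slightly larger than $r_t$. So (i) and (ii) follow from Proposition \ref{Prop:main} when $N_t\to\infty$.

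If $N_t\not\to\infty$, then \eqref{mono} shows that $N_t$ is bounded on a union of intervals $[t_n,t_n+1]$ with $t_{n+1}\ge t_n+1$. On these intervals $p_t$ is bounded below, so $\I(\varphi)=\infty$. Let $a(t)$ be the piecewise linear function with $a(t_n)=(\log n)^{1/(2Q)}$ for $n\ge3$, and put
\[
\tilde r_t=\max\{r_t,e^{-t}a(t)\}.
\]
Since $0\le a'\le1\le a$, the function $\tilde r_t$ is nonincreasing and tends to zero. The corresponding $\tilde N_t$ tends to infinity, and is at most $\sqrt{\log(n+1)}$ on $[t_n,t_n+1]$ for large $n$. As $\sum_n\exp(-C_1\sqrt{\log(n+1)})=\infty$, the divergent case of Proposition \ref{Prop:main} applies to $\tilde r_t$. Since $M(r_t)\le M(\tilde r_t)$, this proves (ii).

For the last assertion, substitute $u=r\eps(r)$, so that $du/u=dr/r+d\eps(r)/\eps(r)$. The first term gives an integral comparable to \eqref{classical}. By Lemma \ref{Lem:SB}(i), the second contributes at most $C\int_{0+}s^{-Q-1}\exp(-C_2s^{-Q})\,ds<\infty$.
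\end{proof}

\begin{theorem}\label{Thm:LIL}
Under Assumptions \ref{a1}--\ref{a3}, the Chung-type law \eqref{LIL} holds with
\begin{equation}\label{kappa}
\kappa=\inf\bigg\{\lambda>0:\int_{0+}p\Big(r,\ r\Big(\frac{\lambda}{\log\log(1/r)}\Big)^{1/Q}\Big)\frac{dr}r=\infty\bigg\}\in(0,\infty).
\end{equation}
If the limit \eqref{SBC} exists, it is equal to $\kappa$.
\end{theorem}

\begin{proof}
Let $q_\lambda(r)$ be the probability in \eqref{kappa}. By Lemma \ref{Lem:SB}(i), for small $r$,
\[
(\log(1/r))^{-C_1/\lambda}\le q_\lambda(r)\le(\log(1/r))^{-C_2/\lambda}.
\]
Hence $C_2\le\kappa\le C_1$. The same reasoning gives the last assertion.

Apply Theorem \ref{Thm:test} with $\eps(r)=(\lambda/\log\log(1/r))^{1/Q}$. If $\lambda>\kappa$, then \eqref{classical} diverges, so the $\liminf$ in \eqref{LIL} is at most $\lambda^{1/Q}$ a.s. If $\lambda<\lambda'<\kappa$, then Lemma \ref{Lem:SB}(iii) with $R=r$ gives $q_\lambda(r)\le(\log(1/r))^{-c}q_{\lambda'}(r)$ for some $c>0$. Thus \eqref{classical} converges, and the $\liminf$ is at least $\lambda^{1/Q}$ a.s.
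\end{proof}

\section{Existence of the small ball constant}

We call $X=\{X(x),x\in\R^k\}$ a \emph{scaling field} if it is a continuous centered Gaussian field with stationary increments, $X(0)=0$, and $X(c^E\,\cdot)$ has the law of $cX$ for all $c>0$. Continuity and scaling imply $d_X\le C\Delta$. We write $|D|$ for the Lebesgue measure of $D$.

\begin{proposition}\label{Prop:scaling}
For every scaling field $X$ there is $\Lambda(X)\in[0,\infty)$ such that, for every bounded Jordan measurable set $D\subset\R^k$,
\[
-\lim_{\eps\to0+}\eps^Q\log\P\Big\{\sup_{x\in D}|X(x)|\le\eps\Big\}=\Lambda(X)\,|D|.
\]
\end{proposition}

\begin{proof}
Let $\psi_D(\eps)=-\log\P\{\sup_D|X|\le\eps\}$ and $S=[-\frac12,\frac12]^k$. Define $\Lambda=\liminf_{\eps\to0}\eps^Q\psi_S(\eps)$, which is finite by (G4).

Fix $\delta,\eta\in(0,1)$ and put $s=\eps/\delta$. Let $Z_0$ be the set of $z\in s^E\Z^k$ such that $z+s^ES$ meets $D$. Then $s^Q\#Z_0\to|D|$ as $\eps\to0$. By stationarity of increments and scaling, for each $z$,
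\begin{equation}\label{tile}
\P\Big\{\sup_{z+s^ES}|X-X(z)|\le\eps\Big\}=e^{-\psi_S(\delta)}.
\end{equation}

To join the tiles, we control $X$ on $Z_0$. Let $\pi_j$ round each coordinate toward zero onto the lattice $(2^js)^E\Z^k$, and put $Z_{j+1}=\pi_{j+1}(Z_j)$. All these sets lie in a fixed bounded set. Hence $\#(Z_j\setminus\{0\})\le C(2^js)^{-Q}$, and $Z_j=\{0\}$ for large $j$. For $z\in Z_j\setminus\{0\}$ we have $\Delta(z,\pi_{j+1}z)\le k2^{j+1}s$, so
\[
\P\{|X(z)-X(\pi_{j+1}z)|\le2^{-j-1}\eta\eps\}\ge c\,\eta\delta4^{-j}.
\]
When all these events occur, $\max_{Z_0}|X|\le\eta\eps$. By (G1),
\begin{equation}\label{glue}
-\log\P\Big\{\max_{Z_0}|X|\le\eta\eps\Big\}\le C\sum_{j\ge0}(2^js)^{-Q}\log\frac{4^j}{c\eta\delta}\le Cs^{-Q}\log\frac2{\eta\delta}.
\end{equation}
The constants do not depend on $\delta$ or $\eta$. Combining \eqref{tile} and \eqref{glue} by (G1), we obtain
\[
\limsup_{\eps\to0}\eps^Q\psi_D((1+\eta)\eps)\le|D|\,\delta^Q\psi_S(\delta)+C\delta^Q\log\frac2{\eta\delta}.
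\]
Let $\delta\to0$ along a sequence that realizes $\Lambda$, and then let $\eta\to0$. This gives
\begin{equation}\label{upper}
\limsup_{\eps\to0}\eps^Q\psi_D(\eps)\le\Lambda|D|.
\end{equation}

Taking $D=S$ proves the claim for $S$, and by scaling for every box $S'=c^ES$. For a general $D$, choose $S'\supset D$. By (G1), $\psi_D\ge\psi_{S'}-\psi_{S'\setminus D}$. Applying \eqref{upper} to $S'\setminus D$ yields $\liminf\eps^Q\psi_D(\eps)\ge\Lambda|D|$.
\end{proof}

For a continuous centered Gaussian field $Y$ defined near $x_0$, let $p_Y(r,u)=\P\{\|Y-Y(x_0)\|_r\le u\}$. We call $Y$ \emph{negligible} if $(u/r)^Q\log p_Y(r,u)\to0$ as $r\to0$ and $u/r\to0$. By (G1), a finite sum of jointly Gaussian negligible fields is negligible. By (G4), each of the following conditions implies that $Y$ is negligible:
\begin{enumerate}
\item[(N1)] $d_Y(x,y)=o(\Delta(x,y))$ as $x,y\to x_0$ (take $q=Q$ and $A=o(r)$);
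\item[(N2)] $k\ge2$, $d_Y\le C\Delta$, and $Y$ does not depend on some coordinate $x_j$ (take $q=Q-\alpha_j^{-1}$ and $A=Cr$).
\end{enumerate}

\begin{theorem}\label{Thm:const}
Suppose that $v=X+Y$ near $x_0$, where $X$ is a scaling field, $Y$ is negligible, and $X,Y$ are jointly Gaussian. Then the limit \eqref{SBC} exists and equals $\Lambda(X)|D_0|$. If Assumptions \ref{a1}--\ref{a3} also hold, then $\Lambda(X)>0$ and \eqref{LIL} holds with $\kappa=\Lambda(X)|D_0|$. For $x_0$ in the interior of $T$, this reads
\begin{equation}\label{explicit}
\kappa=\Lambda(X)\,\frac{2^k\prod_{j=1}^k\Gamma(1+\alpha_j^{-1})}{\Gamma(1+Q)}.
\end{equation}
\end{theorem}

\begin{proof}
We have $p_X(r,u)=\exp(-\psi_{D_0}(u/r))$. For $0<\eta<1$, (G1) gives
\[
p_X(r,(1-\eta)u)\,p_Y(r,\eta u)\le p(r,u)\le\frac{p_X(r,(1+\eta)u)}{p_Y(r,\eta u)}.
\]
Apply Proposition \ref{Prop:scaling} and let $\eta\to0$. The remaining statements follow from Theorem \ref{Thm:LIL} and Dirichlet's formula for the volume of $\{y:\Delta(y,0)\le1\}$.
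\end{proof}

\begin{remark}
L\'evy's fractional Brownian motion of index $H$ is a scaling field with $\alpha_j=H$ and $Q=k/H$. It is strongly LND by Pitt \cite{P78}. It satisfies Assumption \ref{a3} with $w_2=0$, because $|\E[X(x)X(y)]|\le C(|x|^{2H}+|x||y|^{2H-1})$ for $|x|\le|y|$. Theorems \ref{Thm:test} and \ref{Thm:const} therefore apply to it for all $k\ge1$ and $0<H<1$.
\end{remark}

\section{Linear SPDEs with fractional-colored noise}

We consider, as in \cite[Section 7]{LX}, the equation
\begin{equation}\label{SPDE}
\partial_tv(t,x)=\mathscr Lv(t,x)+\dot W(t,x),\qquad t>0,\ x\in\R^d,\qquad v(0,\cdot)=0.
\end{equation}
The operator $\mathscr L$ generates a symmetric L\'evy process with exponent $\Psi$. The Gaussian noise $\dot W$ has Hurst index $H\in[1/2,1)$ in time and spectral density $g$ in space. The standing conditions of \cite{LX} are
\begin{equation}\label{cond}
\begin{gathered}
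\Psi(\xi)\asymp|\xi|^\alpha,\qquad g(\xi)\asymp|\xi|^{-\beta}\quad\text{on }\R^d,\qquad0<\alpha\le2,\quad0<\beta<d,\\
\theta_1:=H-\frac{d-\beta}{2\alpha}>0,\qquad\theta_2:=\alpha\theta_1<1.
\end{gathered}
\end{equation}
Here $k=1+d$, the exponents of $\Delta$ are $(\theta_1,\theta_2,\dots,\theta_2)$, and $Q=1/\theta_1+d/\theta_2$.

By \cite[Lemmas 7.1--7.3]{LX}, the solution has the law of
\[
v(t,x)=\Re\iint\big(e^{-i\tau t-i\xi\cdot x}-e^{-t\Psi(\xi)-i\xi\cdot x}\big)m(\tau,\xi)\,\tilde W(d\tau,d\xi),
\]
and this field satisfies (H) and Assumption \ref{a2} on every compact rectangle in $(0,\infty)\times\R^d$. In this formula $\tilde W$ is a complex white noise, and
\[
m(\tau,\xi)=c_{H,d}^{1/2}\,\frac{|\tau|^{1/2-H}g(\xi)^{1/2}}{\Psi(\xi)-i\tau}
\]
with a normalizing constant $c_{H,d}>0$.

The next theorem sharpens \cite[Theorem 7.4(i)]{LX}. Its proof uses a spectral version of the decomposition in \cite{HSWX}.

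\begin{theorem}\label{Thm:SPDE}
Assume \eqref{cond}. The conclusions of Theorems \ref{Thm:test} and \ref{Thm:LIL} hold for the solution of \eqref{SPDE} at every point of $(0,\infty)\times\R^d$.

Suppose also that $\Psi/\Psi_0\to1$ and $g/g_0\to1$ as $|\xi|\to\infty$, where $\Psi_0$ and $g_0$ are homogeneous of degrees $\alpha$ and $-\beta$. Define $m_0$ from $\Psi_0,g_0$ as $m$ is defined from $\Psi,g$. Then
\[
X(t,x)=\Re\iint(e^{-i\tau t-i\xi\cdot x}-1)\,m_0(\tau,\xi)\,\tilde W(d\tau,d\xi)
\]
is a scaling field. At every point of $(0,\infty)\times\R^d$, the small ball constant \eqref{SBC} exists, and both it and the constant $\kappa$ in \eqref{LIL} are given by \eqref{explicit}. In particular, they depend only on $d,H,\Psi_0$ and $g_0$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{Lem:H}.

For the second, note that $\Psi_0\asymp\Psi$ and $g_0\asymp g$, so that $|m_0|\asymp|m|$. Since $0<H<1$ and $0<d-\beta<2\alpha$, a change of variables gives
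\begin{equation}\label{marg}
\int_\R|m_0|^2\,d\tau\asymp|\xi|^{-d-2\theta_2},\qquad\int_{\R^d}|m_0|^2\,d\xi\asymp|\tau|^{-1-2\theta_1}.
\end{equation}
As $\theta_1,\theta_2\in(0,1)$, the function $\min\{1,\tau^2+|\xi|^2\}|m_0|^2$ is integrable. Thus $X$ is well defined and has stationary increments. The identity $|m_0(c^E(\tau,\xi))|^2=c^{-Q-2}|m_0(\tau,\xi)|^2$ gives the scaling property and $d_X\le C\Delta$. Hence $X$ has a continuous version, which is a scaling field.

Write $v=X+Y_1+Y_2$, where
\[
Y_1=\Re\iint(e^{-i\tau t-i\xi\cdot x}-1)(m-m_0)\,d\tilde W,\qquad
Y_2=\Re\iint(1-e^{-t\Psi(\xi)-i\xi\cdot x})\,m\,d\tilde W.
\]
The ratio $q=m/m_0$ is bounded, and it tends to $1$ as $|\xi|\to\infty$, uniformly in $\tau$. If $\Delta(z,z')=r$, then scaling gives
\[
d_{Y_1}(z,z')^2\le Cr^2\iint\min\{1,\tau^2+|\xi|^2\}\,|m_0|^2\,\big|q(r^{-E}(\tau,\xi))-1\big|^2\,d\tau\,d\xi.
\]
This is $o(r^2)$ by dominated convergence. Next, if the time coordinates of $z,z'$ are bounded away from zero, the mean value theorem and \eqref{marg} give
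\[
d_{Y_2}(z,z')^2\le C|z-z'|^2\int_{\R^d}(|\xi|^{2\alpha}+|\xi|^2)e^{-c|\xi|^\alpha}|\xi|^{-d-2\theta_2}\,d\xi.
\]
The integral is finite because $\theta_2<\min\{1,\alpha\}$. Both $Y_1$ and $Y_2$ therefore satisfy (N1), and Theorem \ref{Thm:const} applies.
\end{proof}

\begin{remark}
The fields $v(x)=\int\prod_j(e^{ix_j\xi_j}-1)\,W(d\xi)$ of \cite[Section 8]{LX} satisfy {\rm(H)} and Assumption \ref{a2} on rectangles where no coordinate vanishes, so the integral test holds for them too. Suppose the control density $f$ of $W$ satisfies $f/f_0\to1$ at infinity, where $f_0(c^E\xi)=c^{-Q-2}f_0(\xi)$. Expanding the product writes $v$ as $\int(e^{ix\cdot\xi}-1)\,W(d\xi)$ plus terms that satisfy {\rm(N2)}. The estimate for $Y_1$ above then shows that Theorem \ref{Thm:const} applies, with $X$ the scaling field of spectral density $f_0$.
\end{remark}

\section{Two counterexamples}

In this section $k=1$, $T=[0,1]$, $x_0=0$ and $\alpha_1=1/2$. Thus $Q=2$, $B(r)=[0,r^2]$ and $\ell(s)^2=(\log\log s)^{-3}$. We denote by $W$ a standard Brownian motion. It satisfies (H), by its spectral representation, and Assumption \ref{a2} with $c_2=1/2$. We use the classical estimate
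\begin{equation}\label{BM}
\P\Big\{\sup_{[0,L]}|W|\le1\Big\}\asymp e^{-\pi^2L/8},\qquad L\ge0.
\end{equation}

The first example shows that \eqref{kappa} cannot in general be replaced by a limit, a lower limit or an upper limit in \eqref{SBC}.

\begin{example}\label{Ex}
Fix $\theta\in(1/2,1)$ and let $a(t)=1+\min\{1,\mathrm{dist}(t,\{n^{1/\theta}:n\ge1\})\}$. Put $A(r^2)=r^2a(\log(1/r))$ and $v(x)=W(A(x))$. Since $1/2\le A'\le5/2$ a.e., the process $v$ inherits (H) and Assumption \ref{a2} from $W$. By \eqref{BM},
\[
p(r,u)\asymp\exp\Big(-\frac{\pi^2}8\,a(\log(1/r))\,(r/u)^2\Big).
\]
So the lower and upper limits in \eqref{SBC} are $\pi^2/8$ and $\pi^2/4$. The integral in \eqref{kappa} is comparable to $\int^\infty t^{-ba(t)}\,dt$ with $b=\pi^2/(8\lambda)$. This diverges for $b<\theta$ and converges for $b>\theta$. Hence $\kappa=\pi^2/(8\theta)$, which can be any number strictly between the two limits.
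\end{example}

Assumption \ref{a2} cannot be dropped from Theorem \ref{Thm:test}. Indeed, if $v(x)=\zeta x$ with $\zeta$ standard normal, the other assumptions hold but there is no zero--one law for $\varphi(r)=r^2$. We now show that the rate in Assumption \ref{a3}(a) is optimal. The reason is that a rapid oscillation of amplitude of order $\delta$ narrows a tube by an amount of order $\delta$.

\begin{lemma}\label{Lem:tube}
There is an absolute constant $C$ such that, for $0<\delta\le1/100$, $9\le|z|\le10$, $L\ge2$ and any starting point of $W$,
\[
\P\big\{|W(s)+z\delta\sin(2\pi s/\delta^2)|\le1\text{ for all }s\le L\big\}\le Ce^{-(\pi^2/8+2\delta)L}.
\]
\end{lemma}

\begin{proof}
Say that $W$ \emph{survives} to time $s$ if the constraint holds on $[0,s]$. Let
\[
a=1-9\delta,\qquad\nu=\frac{\pi}{2(1-\delta)},\qquad f(y)=\cos(\nu\min\{|y|,a\}).
\]
Then $f$ is $2$-Lipschitz, and $f(y)\ge1-\delta-\min\{|y|,a\}\ge8\delta$. Put
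\[
S(s)=e^{\nu^2s/2}f(W(s))\,{\bf 1}\{W\text{ survives to time }s\}.
\]
Define $\sigma_0=0$, $\sigma_i'=\inf\{s\ge\sigma_i:|W(s)|\ge a\}$ and $\sigma_{i+1}=\sigma_i'+\delta^2$. On $[\sigma_i,\sigma_i']$, the process $S$ is the martingale $e^{\nu^2s/2}\cos(\nu W(s))>0$ multiplied by a nonincreasing indicator.

The interval $(\sigma_i',\sigma_{i+1}]$ contains a time at which $z\delta\sin(2\pi s/\delta^2)$ has modulus $|z|\delta$ and the sign of $W(\sigma_i')$. By symmetry of the increments of $W$, the constraint fails at that time with conditional probability at least $1/2$. Since $f(W(\sigma_i'))=f(a)\ge8\delta$ and $f$ is $2$-Lipschitz,
\[
\E[S(\sigma_{i+1})\,|\,\mathscr F_{\sigma_i'}]\le S(\sigma_i')\,e^{\nu^2\delta^2/2}\Big(\frac12+\frac{2\delta}{f(a)}\Big)\le S(\sigma_i').
\]
Let $\tau$ be the first time in $[L-2,\infty)$ that lies in none of the open intervals $(\sigma_i',\sigma_{i+1})$. Then $\tau\le L-1$. Optional stopping over finitely many stages gives $\E S(\tau)\le1$.

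Survival on $[\tau,\tau+1]$ forces $|W|\le1+10\delta$ there. Given $W(\tau)=y$, the reflection principle bounds its probability by $(1+10\delta-|y|)_+\le3f(y)$. So the probability in the lemma is at most $3e^{-\nu^2(L-2)/2}$. Finally, $\nu^2/2\ge\pi^2/8+2\delta$.
\end{proof}

\begin{proposition}\label{Prop:sharp}
Let $\omega:[16,\infty)\to(0,\infty)$ be nonincreasing, with $\omega(s)(\log\log s)^3\to\infty$ as $s\to\infty$. There is a continuous centered Gaussian process $v$ with $v(0)=0$ that satisfies Assumptions \ref{a1} and \ref{a2} and
\begin{equation}\label{omega}
|\E[v(x)v(y)]|\le CrR\,\omega(R/r)\qquad\text{for }0<16r\le R\le1,\ x\in B(r),\ y\in B(R),
\end{equation}
and there is a nondecreasing $\varphi$ with $\I(\varphi)=\infty$, such that a.s.\ $M(r)>\varphi(r)$ for all small $r$.
\end{proposition}

\begin{proof}
\emph{Construction.} For $j\ge1$, let $n_j$ be a multiple of $2j^4$, and put
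\[
\delta_j=j^3/n_j,\qquad m_j=\big\lceil(3j^3)^je^{\pi^2n_j/8}\big\rceil.
\]
Choose $n_j$ increasing so fast that
\[
\delta_j\le1/100,\qquad j\delta_j\le1/n_{j-1}\ \ (j\ge2),\qquad\omega(4^{m_j})\ge j^6/n_j^3.
\]
This is possible because, for fixed $j$, $\log\log4^{m_j}\sim\pi^2n_j/8$ as $n_j\to\infty$.

Divide the positive integers into consecutive blocks of lengths $m_1,m_2,\dots$. For $i$ in the $j$th block, set $r_i=2^{-i}$ and $u_i=r_in_j^{-1/2}$. Cut $[r_i^2/2,r_i^2]$ into $j$ equal intervals, and on the $l$th of them define
\[
Z(x)=\zeta_{j,l}\,u_i\delta_j\sin\big(2\pi x/(u_i\delta_j)^2\big).
\]
The $\zeta_{j,l}$ are independent standard normal variables, independent of $W$. The same $j$ variables are used throughout the $j$th block. Set $Z=0$ elsewhere, $v=W+Z$, and $\varphi(r)=u_i$ for $r_i\le r<r_{i-1}$.

\emph{The assumptions.} The process $Z$ vanishes at the endpoints of all these intervals, and $d_Z(x,y)\le C|x-y|^{1/2}$. It is continuous at $0$, because a.s.\ $\max_l|\zeta_{j,l}|\le j$ for all large $j$. So Assumption \ref{a1} holds. Assumption \ref{a2} passes from $W$ to $v$ by independence.

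The covariance $\E[Z(x)Z(y)]$ vanishes unless $x$ and $y$ come from the same block, say the $j$th. In that case its modulus is at most $2\sqrt{xy}\,j^6/n_j^3$, and $y\le4^{m_j}x$. If $R/r\le4^{m_j}$, the modulus is at most $2rR\,\omega(R/r)$. Otherwise it is at most $2\cdot2^{m_j}r^2\le2rR(r/R)^{1/2}$. Since $\E[W(x)W(y)]\le r^2$ and $s^{-1/2}\le C\omega(s)$, we get \eqref{omega}.

\emph{The integral diverges.} Consider the event that $\max_l|\zeta_{j,l}|\le j^{-3}$ and $\max_l|\zeta_{j',l}|\le j'$ for all $j'>j$. It has probability at least $c(3j^3)^{-j}$. On this event, $\|Z\|_{r_i}\le u_i/n_j$ for every $i$ in the $j$th block. For such $i$, and $(1-1/n_j)u_i\le u\le u_i$, we have $\rho(u)=r_i$. By \eqref{BM},
\[
p(r_i,u)\ge c(3j^3)^{-j}\,\P\Big\{\sup_{[0,n_j]}|W|\le1-2/n_j\Big\}\ge c/m_j.
\]
Also $(1+r_i/u)^2\ge n_j$, and this range of $u$ has logarithmic length at least $1/n_j$. Each block therefore contributes at least $c$ to $\I(\varphi)$.

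\emph{The boundary is not reached.} Almost surely, for every large $j$ there is an $l$ with $9\le|\zeta_{j,l}|\le10$. Condition on $Z$, take $i$ in the $j$th block, and rescale time by $u_i^2$ and space by $u_i$. The event $\{M(r_i)\le u_i\}$ becomes a tube event on $[0,n_j]$, and the $l$th interval acquires integer endpoints and length $L=n_j/(2j)$. Use the Markov property at these endpoints. Apply Lemma \ref{Lem:tube} on the $l$th interval, and (G2) with \eqref{BM} before and after it. Since $2\delta_jL=j^2$, we obtain
\[
\P\{M(r_i)\le u_i\,|\,Z\}\le C\exp(-\pi^2n_j/8-j^2).
\]
The sum over the $j$th block is at most $C(3j^3)^je^{-j^2}$, which is summable in $j$. By the Borel--Cantelli lemma, a.s.\ $M(r_i)>u_i$ for all large $i$. As $M$ is nondecreasing, $M(r)>\varphi(r)$ for all small $r$.
\end{proof}

\end{document}
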